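\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Plin}{P_{\mathrm{lin}}}
\newcommand{\Popt}{P_{\mathrm{opt}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Unambiguous Discrimination of Coherent States]{A Stochastic Control Approach to Unambiguous Discrimination of Coherent States}
\author{Claude}
\date{Autonomous unpublished manuscript}

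\begin{abstract}
Van Enk asked in 2002 with what probability one of $N$ coherent states can be identified without error using beam splitters, auxiliary coherent light, photon counters and feedback. We prove an explicit upper bound for all such receivers, valid for every single-mode constellation and all positive priors. For three and four symmetric phases the bound is attained at every photon number, which shows that van Enk's receivers are exactly optimal. For $N\ge3$ the bound is strictly below the quantum optimum, except on an explicit family of collinear triples, where linear optics reaches the optimum. For every constellation we also find the exact asymptotics of the least failure probability for strong signals. When the closest pair of states is unique, it exceeds the quantum one by a product of secants.
\end{abstract}

\maketitle

\section{Introduction}

Unambiguous discrimination of quantum states originates in \cite{ivanovic,dieks,peres}. A receiver is given one of $N$ known states. It may declare failure, but it may never give a wrong answer. The best success probability $\Popt$ allowed by quantum mechanics is the value of a semidefinite program \cite{duan,eldar}, and it is explicit for symmetric states \cite{chefles}. The case of coherent states is of particular interest because of its role in quantum key distribution \cite{huttner,dusek}. Two coherent states can be discriminated optimally with beam splitters and photon counters \cite{huttner,banaszek}. Van Enk \cite{vanenk} asked what success probability can be reached for $N$ symmetric coherent states with these devices, together with auxiliary coherent light and feedback. He constructed receivers which approach $\Popt$ in ratio as the mean photon number $T$ tends to zero, but fall short of it for fixed $T$. This left open how much of the gap a better receiver could close.

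\vspace{3mm}
In this paper we bound the best success probability $\Plin$ of all such receivers, for arbitrary distinct states $|\sqrt T\alpha_1\rangle,\dots,|\sqrt T\alpha_N\rangle$ of one mode and arbitrary priors $\pi_i>0$. With $d_{ik}:=|\alpha_i-\alpha_k|$, we show that
\begin{equation}\label{eq:U}
\Plin\le U:=\int_{\{s\ge0,\ s_1+\dots+s_N=T\}}\ \max_i\Big(\pi_i\prod_{k\ne i}d_{ik}^2e^{-d_{ik}^2s_k}\Big)\,ds_1\cdots ds_{N-1}.
\end{equation}
The receiver controls the intensity of a counting process, and we prove that the right-hand side is a supersolution of the associated Bellman equation. The difficulty is that the receiver may displace the signal by any amount, and need not cancel one of the hypotheses. We handle an arbitrary displacement by integrating a vector field built from the slopes of a concave majorant.

\vspace{3mm}
The bound has three consequences. First, it answers van Enk's question for three and four equiprobable symmetric phases. For every $T>0$,
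\[
\Plin=1-4e^{-3T/2}+3e^{-2T}\quad(N=3),\qquad
\Plin=1-4e^{-T}+(3+2T)e^{-2T}\quad(N=4),
\]
which are the values reached by his receivers. Second, it determines all single-mode constellations and priors for which $\Plin=\Popt$. Apart from $N=2$, they form one explicit family of collinear triples. Third, it is asymptotically exact for every constellation. If $d$ is the least of the distances $d_{ij}$ and $\theta_{ikj}$ is the angle under which $\alpha_i$ and $\alpha_j$ are seen from $\alpha_k$, then
\[
1-\Plin\sim e^{-Td^2/2}\sum_{i<j:\ d_{ij}=d}2\sqrt{\pi_i\pi_j}\prod_{k\ne i,j}\sec\theta_{ikj},\qquad T\to\infty.
\]
We do not compute $\Plin$ at finite $T$ for general constellations. In particular, for five or more symmetric phases we obtain the upper bound, the strict gap and the asymptotics, but not the exact value.

\vspace{3mm}
The closest earlier result is due to Nakahira, Kato and Usuda \cite{nku2019}. By studying sequential measurements on two parts of the pulse, they showed that a feedback receiver cannot attain $\Popt$ for three symmetric phases. We find the exact optimum in that case and decide attainability for all other single-mode constellations. The same authors obtained a numerical gap for minimum-error discrimination \cite{nku2018}, and \cite{three} studies the limits of feedback for the information extracted from three phases. Optimality within linear optics is proved in \cite{sedlak} for the different task of matching a state to unknown reference states. On the constructive side, receivers for four phases were realized in \cite{becerra,izumi}, and non-adaptive multimode receivers were optimized in \cite{sidhu}. The description of a receiver as a controlled counting process goes back to Dolinar \cite{dolinar}. The elimination procedures that we use for lower bounds are those of \cite{vanenk}, or adaptations of them.

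\vspace{3mm}
Section \ref{sec:model} sets up the control problem, and Section \ref{sec:bound} proves \eqref{eq:U}. Section \ref{sec:psk} treats three and four phases. In Section \ref{sec:quantum} we compare the bound with the quantum optimum, and in Section \ref{sec:strong} we study strong signals. The appendix reduces optical networks to the control problem.

\section{The Control Formulation for Linear Optical Receivers}\label{sec:model}

\subsection{Notations}
We fix $N\ge2$, distinct points $\alpha_1,\dots,\alpha_N\in\CC$, priors $\pi_i>0$ with sum $1$, and $T>0$. We write $[N]:=\{1,\dots,N\}$ and
\[
d:=\min_{i\ne k}d_{ik},\qquad D:=\max_{i,k}d_{ik},\qquad \rho_i:=\prod_{k\ne i}d_{ik}^2 .
\]
The standard basis vectors are denoted by $e_k$, and $|s|$ is the sum of the coordinates of a nonnegative vector $s$. For a nonempty set $S\subset[N]$, the simplex $\Delta^S_\tau:=\{s\in\RR_+^S:|s|=\tau\}$ carries the Lebesgue measure $ds$ of any $|S|-1$ of its coordinates. The choice of coordinates is immaterial. For $|S|=1$ this is a unit point mass. We abbreviate $\Delta:=\Delta_T^{[N]}$.

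\subsection{Controlled probability measures}
We regard the state $|\sqrt T\alpha_i\rangle$ as a pulse of amplitude $\alpha_i$ and duration $T$. At time $t$ the receiver subtracts an amplitude $u_t$ and counts photons, which then arrive at rate $|\alpha_i-u_t|^2$.

Let $\mathcal N$ be a Poisson process of rate $1$ under a reference measure $\PP$. Let $(\mathcal F_t)$ be the filtration generated by $\mathcal N$ and by an independent uniform variable known at time $0$.

\begin{definition}\label{def:receiver}
A \emph{linear receiver} is a bounded predictable complex process $(u_t)_{t\le T}$ together with an $\mathcal F_T$-measurable decision $\delta\in\{0,1,\dots,N\}$. The decision $0$ stands for failure.
\end{definition}

The bound on $u$ may depend on the receiver. Put $r_i(t):=|\alpha_i-u_t|$ and
\begin{equation}\label{eq:L}
L^i_t:=\exp\Big(\int_0^t(1-r_i(v)^2)\,dv\Big)\prod_{v\le t:\ \mathcal N_v\ne\mathcal N_{v-}}r_i(v)^2 .
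\end{equation}
By the change of intensity theorem \cite[Chapter VI]{bremaud}, $L^i$ is a $\PP$-martingale, and $\mathcal N$ has intensity $r_i^2$ under $\PP_i:=L_T^i\cdot\PP$. Thus $\PP_i$ is the law of the observations under hypothesis $i$. Since $u$ is bounded, $\sup_tL_t^i$ has moments of all orders.

\subsection{Unambiguous discrimination}
Let $\mathcal M$ be the closure of the set of matrices $(\PP_i[\delta=j])_{i,j\in[N]}$ of linear receivers.

\begin{definition}\label{def:plin}
The optimal success probability of linear optics is
\[
\Plin:=\max\Big\{\sum_i\pi_iM_{ii}:\ M\in\mathcal M\text{ is diagonal}\Big\}.
\]
\end{definition}

\begin{remark}
Every adaptive network of passive linear elements, coherent ancillas and photon counters gives a matrix in $\mathcal M$, as we show in the appendix. We take the closure before imposing the absence of errors. Our upper bounds therefore also cover idealized limits, such as infinitely fast feedback or infinitely strong local oscillators, and sequences of receivers whose errors only tend to zero.
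\end{remark}

The Gram matrix of the states is
\[
G_{ij}=\exp\big(T(\bar\alpha_i\alpha_j-\tfrac12|\alpha_i|^2-\tfrac12|\alpha_j|^2)\big),\qquad |G_{ij}|=e^{-Td_{ij}^2/2}.
\]
It is positive definite, because distinct coherent states are linearly independent. By \cite{duan}, see also \cite{eldar}, an error-free quantum measurement identifying each state $i$ with probability $p_i\ge0$ exists if and only if $G-\diag(p)$ is positive semidefinite. Hence
\begin{equation}\label{eq:sdp}
\Popt=\max\Big\{\sum_i\pi_ip_i:\ p\ge0,\ G-\diag(p)\succeq0\Big\}.
\end{equation}

\section{Upper Bound for Linear Receivers}\label{sec:bound}

The central result of the paper is the following.

\begin{theorem}\label{thm:bound}
We have $\Plin\le U$. More precisely, suppose that a linear receiver satisfies $\PP_k[\delta=i]\le\eta$ for all distinct $i,k\in[N]$. Then for $0<\varepsilon<d/2$,
\begin{equation}\label{eq:robust}
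\sum_i\pi_i\PP_i[\delta=i]\le U+7DT\varepsilon+Ne^{5D^4T/\varepsilon^2}\sqrt\eta .
\end{equation}
\end{theorem}

We first extend $U$ to a function of the remaining time, the weights of the hypotheses and the set of hypotheses not yet eliminated. We then prove two differential inequalities for this function, and conclude by a verification argument.

\subsection{The candidate value function}
For a nonempty set $S\subset[N]$, weights $w\in\RR_+^N$ and $s\in\RR_+^S$, define
\begin{equation}\label{eq:g}
g_i(s):=w_i\prod_{k\in S\setminus\{i\}}d_{ik}^2e^{-d_{ik}^2s_k},\qquad g:=\max_{i\in S}g_i,\qquad
U_S(\tau,w):=\int_{\Delta^S_\tau}g\,ds .
\end{equation}
Then $U=U_{[N]}(T,\pi)$ and $U_{\{i\}}(\tau,w)=w_i$. We set $U_\emptyset:=0$. The \emph{cell} of $i$ is $R_i:=\{s\in\Delta_\tau^S:g_i(s)=g(s)\}$. Writing $\partial_k$ for $\partial/\partial s_k$, we have
\begin{equation}\label{eq:dg}
\partial_kg_i=-d_{ik}^2\,g_i\qquad\text{for all } i,k\in S .
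\end{equation}

\begin{lemma}\label{lem:reg}
Let $|S|\ge2$. The function $U_S$ is continuous, vanishes at $\tau=0$, and satisfies $|U_S(\tau,w)-U_S(\tau,w')|\le\sum_{i\in S}|w_i-w_i'|$. It is of class $C^1$ on the set where $\tau>0$ and $w_i>0$ for all $i\in S$. On this set the cells have null intersections, and
\begin{equation}\label{eq:dw}
w_i\,\partial_{w_i}U_S=\int_{R_i}g_i\,ds,\qquad \sum_{i\in S}w_i\,\partial_{w_i}U_S=U_S .
\end{equation}
\end{lemma}

\begin{proof}
For $w_i=1$, the integral of $g_i$ over $\Delta_\tau^S$ is the probability that a sum of independent exponential variables is at most $\tau$. It is thus at most $1$, which gives the Lipschitz bound. For positive weights,
\begin{equation}\label{eq:transversal}
(\partial_j-\partial_i)\log(g_j/g_i)=2d_{ij}^2\ne0 .
\end{equation}
So the affine function $\log(g_j/g_i)$ vanishes on a null subset of the simplex. The remaining claims follow by writing $U_S=\tau^{|S|-1}\int_{\Delta_1^S}g(\tau s)\,ds$ and using dominated convergence.
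\end{proof}

\subsection{Two differential inequalities}
The first inequality below concerns a photon which eliminates a hypothesis. The second concerns a photon which only changes the weights.

\begin{proposition}\label{prop:super}
Let $|S|\ge2$, $\tau>0$ and $w_i>0$ for $i\in S$.

\noindent(i) For every $k\in S$,
\[
\partial_\tau U_S(\tau,w)\ge U_{S\setminus\{k\}}\big(\tau,(d_{ik}^2w_i)_i\big)-\sum_{i\in S}d_{ik}^2w_i\,\partial_{w_i}U_S(\tau,w).
\]

\noindent(ii) For every $u\in\CC$, with $r_i:=|\alpha_i-u|$,
\[
\partial_\tau U_S(\tau,w)\ge U_S\big(\tau,(r_i^2w_i)_i\big)-\sum_{i\in S}r_i^2w_i\,\partial_{w_i}U_S(\tau,w).
\]
\end{proposition}

\begin{proof}
Let $X:\RR_+^S\to\RR_+^S$ be a locally Lipschitz vector field with $\sum_kX_k=g$. Its flux through $\Delta^S_t$ is $U_S(t,w)$. The divergence theorem on $\{s\ge0:\tau\le|s|\le\tau'\}$ gives
\begin{equation}\label{eq:flux}
U_S(\tau',w)-U_S(\tau,w)=\int_\tau^{\tau'}\Big(\int_{\Delta_t^S}\dv X\,ds+\sum_{k\in S}\int_{\Delta_t^{S\setminus\{k\}}}X_k\big|_{s_k=0}\,ds\Big)dt .
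\end{equation}
In each case we choose $X$ so that the bracket is at least the right-hand side of the claimed inequality at time $t$, for almost every $t$. That right-hand side is continuous in $t$. Dividing by $\tau'-\tau$ and letting $\tau'\downarrow\tau$ will then finish the proof.

For (i), take $X=g\,e_k$. By \eqref{eq:dg}, $\dv X=-d_{ik}^2g_i$ almost everywhere on $\{g=g_i\}$. On the face $s_k=0$ we have $X_k\ge\max_{i\ne k}g_i$, which is the integrand of $U_{S\setminus\{k\}}(t,(d_{ik}^2w_i)_i)$. Together with \eqref{eq:dw}, this gives the required bound.

\vspace{3mm}
For (ii), both sides are continuous in $u$. We may therefore assume that the $r_i$ are distinct and positive, and label $S=\{1,\dots,n\}$ so that $0=:r_0<r_1<\dots<r_n$. Put $h_0:=0$ and $h_k(s):=r_k\sqrt{g_k(s)}$. Consider the least concave majorant on $[0,r_n]$ of the points
\[
(r_0,h_0),\ (r_1,h_1),\ \dots,\ (r_n,h_n).
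\]
Let $m_k(s)$ be the positive part of its slope on $(r_{k-1},r_k)$, let $m_{n+1}:=0$, and define
\[
X_k:=m_k^2-m_{k+1}^2,\qquad k=1,\dots,n .
\]
The majorant is $1$-Lipschitz in $(h_k)$ for the supremum norm, so $X$ is locally Lipschitz. Concavity gives $X_k\ge0$. Moreover $m_1=\max_kh_k/r_k=\sqrt g$, so that $\sum_kX_k=g$.

The functions $h_1,\dots,h_n$ are exponentials with distinct exponents, hence analytic and linearly independent. So outside a closed null set of $s$, no three of the points are aligned and no two have the same height. Near such an $s$, the increasing part of the majorant has a fixed list of vertices $0<k_1<\dots<k_q$. The index $k_1$ maximizes $g_k$, the index $k_q$ maximizes $h_k^2=r_k^2g_k$, and
\[
X=g_{k_1}e_{k_1}+\sum_{l=1}^{q-1}\Big(\frac{h_{k_{l+1}}-h_{k_l}}{r_{k_{l+1}}-r_{k_l}}\Big)^2(e_{k_{l+1}}-e_{k_l}).
\]
The first term has zero divergence by \eqref{eq:dg}. The same formula gives
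\[
(\partial_k-\partial_j)(h_k-h_j)^2=d_{jk}^2\,(h_k^2-h_j^2).
\]
By the triangle inequality, $d_{jk}\ge|r_k-r_j|$. Since the heights $h_{k_l}$ increase with $l$, we obtain
\[
\dv X\ge\sum_{l=1}^{q-1}\big(h_{k_{l+1}}^2-h_{k_l}^2\big)=\max_kr_k^2g_k-r_{k_1}^2g_{k_1}.
\]
By \eqref{eq:dw}, the integral of the last expression over $\Delta_t^S$ is the right-hand side of (ii). The boundary terms in \eqref{eq:flux} are nonnegative, so (ii) follows.
\end{proof}

\subsection{Verification}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Say that $k$ is \emph{discarded} at the first jump of $\mathcal N$ at which $r_k<\varepsilon$. Since $\varepsilon<d/2$, a jump discards at most one index. Let $S_t$ be the set of indices not discarded by time $t$, and let $W^i_t:=\pi_iL_t^i$. Note that $W_t^i>0$ for $i\in S_t$.

\vspace{3mm}
\noindent\emph{Step 1.} Consider $Y_t:=U_{S_t}(T-t,W_t)$. Between jumps, $\dot W^i=(1-r_i^2)W^i$, and a jump multiplies $W^i$ by $r_i^2$. The jumps of $Y$ are bounded by a constant times $\sum_iW^i_{t-}$. Compensating them and using the second identity in \eqref{eq:dw}, we see that $Y_t-\int_0^tb_v\,dv$ is a $\PP$-martingale on $[0,T)$, where
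\[
b_t=-\partial_\tau U_S(\tau,w)-\sum_{i\in S}r_i^2w_i\,\partial_{w_i}U_S(\tau,w)+U_{S'}\big(\tau,(r_i^2w_i)_i\big).
\]
Here $\tau=T-t$, $w=W_{t-}$, $S=S_{t-}$ and $S'=\{i\in S:r_i\ge\varepsilon\}$.

If $|S|\le1$, then $b_t\le0$ by inspection. If $|S|\ge2$ and $S'=S$, then $b_t\le0$ by Proposition \ref{prop:super}(ii). Otherwise $S'=S\setminus\{k\}$ with $|u_t-\alpha_k|<\varepsilon$, so that $|r_i^2-d_{ik}^2|\le3D\varepsilon$ for all $i$. Proposition \ref{prop:super}(i) and the Lipschitz bound of Lemma \ref{lem:reg} then give $b_t\le6D\varepsilon\sum_iw_i$. We take expectations and let $t\uparrow T$ with Fatou's lemma. This yields
\begin{equation}\label{eq:step1}
\sum_i\pi_i\PP_i\big[S_T=\{i\}\big]=\EE[Y_T]\le U+6DT\varepsilon .
\end{equation}

\vspace{3mm}
\noindent\emph{Step 2.} Fix $k\ne i$. Let $\Lambda_t:=(L^i_t)^2/L^k_t$ if $k\in S_t$, and $\Lambda_t:=0$ otherwise. By \eqref{eq:L}, the drift of $\Lambda$ under $\PP$ is $\Lambda_{t-}$ multiplied by
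\[
\frac{(r_i^2-r_k^2)^2}{r_k^2}\quad\text{if }r_k\ge\varepsilon,\qquad\qquad r_k^2-2r_i^2\quad\text{if }r_k<\varepsilon .
\]
Both quantities are at most $D^2(2+D/\varepsilon)^2\le9D^4/\varepsilon^2$. Hence $\EE[\Lambda_T]\le e^{9D^4T/\varepsilon^2}$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:step2}
\PP_i[\delta=i,\ k\in S_T]\le\EE[\Lambda_T]^{1/2}\,\PP_k[\delta=i]^{1/2}\le e^{5D^4T/\varepsilon^2}\sqrt\eta .
\end{equation}

\vspace{3mm}
\noindent\emph{Step 3.} Under $\PP_i$, the index $i$ is discarded at rate at most $\varepsilon^2$. Thus $\PP_i[i\notin S_T]\le DT\varepsilon$. If $\delta=i$, then either $S_T=\{i\}$, or $i\notin S_T$, or $S_T$ contains some $k\ne i$. So \eqref{eq:step1} and \eqref{eq:step2} imply \eqref{eq:robust}.

Finally, apply \eqref{eq:robust} along a sequence of receivers whose matrices converge to a diagonal matrix, and then let $\varepsilon\downarrow0$. This gives $\Plin\le U$.
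\end{proof}

\section{Optimal Receivers for Three and Four Phases}\label{sec:psk}

The symmetric constellation is given by $\alpha_k=e^{2\pi\mathrm i(k-1)/N}$ and $\pi_k=1/N$. In this case $T$ is the mean photon number.

\begin{theorem}\label{thm:psk}
For the symmetric constellation and every $T>0$,
\[
\Plin=U=\begin{cases}1-4e^{-3T/2}+3e^{-2T}&\text{if }N=3,\\[1mm] 1-4e^{-T}+(3+2T)e^{-2T}&\text{if }N=4.\end{cases}
\]
\end{theorem}

We begin with the elimination procedures of \cite{vanenk}, described for a general constellation. To \emph{null} $k$ is to take $u=\alpha_k$. A photon counted while nulling $k$ eliminates $k$ with certainty. A receiver which answers only after $N-1$ eliminations therefore never errs. Let $\xi_k$ be the cumulative time for which $k$ must be nulled before it is eliminated. Under hypothesis $i$, we have $\xi_i=\infty$, and the $\xi_k$ with $k\ne i$ can be realized as independent exponential variables with rates $d_{ik}^2$. We also denote their law by $\PP_i$.

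To \emph{share time} among several indices is to null them in turn during short slots of equal length. We compute in the limit of vanishing slots, in which the cumulative times of these indices grow at the same speed and each $\xi_k$ is observed exactly when $k$ is eliminated. All success events below are finite unions of polyhedra in the variables $\xi_k$, with null boundaries. Their probabilities are thus limits of those of receivers with finitely many slots, and they are admissible in Definition \ref{def:plin}.

From now on we take $S=[N]$ and $\tau=T$ in \eqref{eq:g}, with $w=\pi$ unless stated otherwise. With $z(s):=\sum_ks_k\alpha_k$, we have on $\Delta$
\begin{equation}\label{eq:logg}
\log g_i(s)=\log(w_i\rho_i)-T|\alpha_i|^2+2\re\big(\bar\alpha_iz(s)\big)-\sum_ks_k|\alpha_k|^2 .
\end{equation}
Let $s^i$ be the random vector with $s^i_k=\xi_k$ for $k\ne i$ and $s^i_i=T-\sum_{k\ne i}\xi_k$. Since $g_i/w_i$ is the density of $(\xi_k)_{k\ne i}$ under $\PP_i$,
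\begin{equation}\label{eq:Uprob}
U=\sum_i\pi_i\,\PP_i[s^i\in R_i].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:psk}]
By Theorem \ref{thm:bound}, it suffices to check that van Enk's receivers succeed with probability $U$. By \eqref{eq:logg}, $R_i$ is the set where $i$ maximizes $\re(\bar\alpha_iz)$. We work under hypothesis $1$. The computation is the same under the other hypotheses.

Let $N=3$. Then $\re(\bar\alpha_iz)=(3s_i-T)/2$, so $R_1=\{s_1\ge\max(s_2,s_3)\}$. Hence $s^1\in R_1$ if and only if
\[
3\min(\xi_2,\xi_3)+2|\xi_2-\xi_3|\le T .
\]
The left-hand side is the time needed by the receiver which always shares time among the surviving indices. This receiver therefore attains $U$. As $\xi_2$ and $\xi_3$ have rate $3$, the two summands are independent exponential variables with rates $2$ and $3/2$. This gives the first formula.

Let $N=4$. Then $z=(s_1-s_3)+\mathrm i(s_2-s_4)$, so $R_1=\{s_1-s_3\ge|s_2-s_4|\}$. Hence $s^1\in R_1$ if and only if
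\[
2\xi_3+2\min(\xi_2,\xi_4)+2|\xi_2-\xi_4|\le T .
\]
Consider the receiver which shares time between $1$ and $3$ until a photon is counted, then between $2$ and $4$ until a second one is counted, and then between the two survivors. The three summands are the durations of its three stages, so it attains $U$. The variables $\xi_2,\xi_3,\xi_4$ have rates $2,4,2$. The summands are thus independent exponential variables with rates $2,2,1$, which gives the second formula.
\end{proof}

\begin{remark}
For four phases and $T=2$, we get $\Plin\approx0.587$, while the formula of \cite{chefles} gives $\Popt\approx0.736$.
\end{remark}

\section{Comparison with the Quantum Optimum}\label{sec:quantum}

For $N=2$, it is known that $\Plin=\Popt$ \cite{huttner,banaszek}. The next theorem decides all other cases.

\begin{theorem}\label{thm:class}
Let $N\ge3$. Then $\Plin\le U<\Popt$, unless $N=3$ and, after relabelling, $\alpha_2$ lies on the segment between $\alpha_1$ and $\alpha_3$ and
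\begin{equation}\label{eq:exception}
\pi_1a^2e^{-Ta^2}=\pi_3b^2e^{-Tb^2}\ge\pi_2\Big(\frac{ab}{a+b}\Big)^2,\qquad a:=d_{12},\quad b:=d_{23}.
\end{equation}
In this exceptional case, $\Plin=U=\Popt$.
\end{theorem}

For example, the amplitudes $-1,0,1$ with equal priors are exceptional exactly when $T\le\log4$. The proof rests on an exact formula for $G-\diag(p)$, where $p_i=\PP_i[s^i\in R_i]$, as an integral of positive semidefinite matrices of rank one. We first derive this formula and then determine when the matrix is singular.

\subsection{A decomposition of the Gram matrix}
Fix positive weights $w$, and define
\[
\Psi(s):=\sum_is_i\log(w_i\rho_i)-\frac12\sum_{i,k}d_{ik}^2s_is_k .
\]
Then $\partial_i\Psi=\log g_i$. On $\Delta$, the function $\Psi$ is the sum of $|z(s)|^2$ and an affine function. It is thus convex there, and strictly convex in each direction $e_i-e_j$.

By the \emph{optimizer} of a nonempty polytope $K\subset\Delta$ we mean the point of least Euclidean norm among the minimizers of $\Psi$ on $K$. If a point is better than $s$ in this lexicographic order, then so is every point of the open segment joining it to $s$. Consequently the optimizer does not change when we remove constraints which it satisfies strictly.

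For a nonempty set $I\subset[N]$ and $y\in(0,\infty)^{I^c}$, let $\sigma^I(y)$ be the optimizer of $\{s\in\Delta:s_k\le y_k\text{ for }k\notin I\}$. Put
\[
B_I:=\{y:\ \sigma^I_k(y)=y_k\text{ for all }k\notin I\}.
\]
The map $\sigma^I$ and the bounded set $B_I$ are semialgebraic, hence Borel. The set $B_{[N]}$ is a single point, to which we give unit mass. The following identity comes from sorting the parameters of a quadratic program by its binding constraints.

\begin{lemma}\label{lem:tiling}
For all $\gamma\in\CC^N$,
\begin{equation}\label{eq:tiling}
1=\int_{\{s\ge0,\,|s|\le T\}}e^{-\gamma\cdot s}\prod_k\gamma_k\,ds+\sum_{I\ne\emptyset}\int_{B_I}e^{-\gamma\cdot\sigma^I(y)}\prod_{k\notin I}\gamma_k\,dy,
\end{equation}
where the first integral is $N$-dimensional.
\end{lemma}

\begin{proof}
For $\xi\in(0,\infty)^N$ with $|\xi|>T$, let $\sigma$ be the optimizer of $\{s\in\Delta:s\le\xi\}$. The set $I(\xi):=\{i:\sigma_i<\xi_i\}$ is nonempty. We claim that $|\xi|>T$ and $I(\xi)=I$ if and only if
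\begin{equation}\label{eq:box}
\xi_{I^c}\in B_I\qquad\text{and}\qquad\xi_i>\sigma_i^I(\xi_{I^c})\ \text{ for all }i\in I .
\end{equation}
Indeed, if $I(\xi)=I$, we may remove the constraints indexed by $I$. Then $\sigma=\sigma^I(\xi_{I^c})$, and \eqref{eq:box} follows. Conversely, \eqref{eq:box} implies that $|\xi|>T$ and that $\sigma^I(\xi_{I^c})$ satisfies all the constraints. It then equals $\sigma$, and $I(\xi)=I$.

Now let the $\xi_k$ be independent exponential variables with rates $\gamma_k>0$. The terms of \eqref{eq:tiling} are the probabilities of $\{|\xi|\le T\}$ and of the events \eqref{eq:box}. This proves the identity for positive $\gamma$. All the domains of integration are bounded, so the right-hand side is entire in $\gamma$, and the identity extends to $\CC^N$.
\end{proof}

We shall need to recognize the points of $B_I$ when $I$ has one or two elements.

\begin{lemma}\label{lem:strata}
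Let $s\in\Delta$ and $j\in I$. Assume that $s_k>0$ and $g_k(s)<g_j(s)$ for all $k\notin I$. Assume also one of the following:

\noindent(a) $I=\{j\}$;

\noindent(b) $I=\{i,j\}$ and $g_i(s)=g_j(s)$;

\noindent(c) $I=\{i,j\}$, $g_i(s)\ge g_j(s)$ and $s_i=0$.

\noindent Then $s_{I^c}\in B_I$ and $\sigma^I(s_{I^c})=s$. Moreover, $B_{\{j\}}$ is the projection of $R_j$, up to a null set.
\end{lemma}

\begin{proof}
Let $s'\in\Delta$ satisfy $s'_k\le s_k$ for $k\notin I$. By convexity,
\[
\Psi(s')-\Psi(s)\ge\sum_k\big(\log g_k(s)-\log g_j(s)\big)(s'_k-s_k).
\]
Each summand is nonnegative, so $s$ is a minimizer. Any other minimizer has $s'_k=s_k$ for $k\notin I$. It then equals $s$, trivially in case (a), and by strict convexity along $e_i-e_j$ otherwise.

Case (a) shows that almost every point of $R_j$ projects into $B_{\{j\}}$. Conversely, let $y\in B_{\{j\}}$ and $s=\sigma^{\{j\}}(y)$. Moving a little mass from any $k\ne j$ to $j$ respects the constraints. Hence $g_j(s)\ge g_k(s)$, and $s\in R_j$.
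\end{proof}

For $s\in\Delta$, define the vector $v^I(s)\in\CC^N$ by
\[
v^I_j(s):=\exp\Big(\overline{z(s)}\,\alpha_j-\frac T2|\alpha_j|^2-\frac12\sum_ks_k|\alpha_k|^2\Big)\prod_{k\notin I}(\alpha_j-\alpha_k).
\]
Its nonzero coordinates are exactly those in $I$.

\begin{proposition}\label{prop:gram}
Let $p_i:=w_i^{-1}\int_{R_i}g_i\,ds$. For every $x\in\CC^N$,
\begin{equation}\label{eq:gram}
x^*\big(G-\diag(p)\big)x=\sum_{|I|\ge2}\int_{B_I}\Big|\sum_{j\in I}x_j\,v_j^I(\sigma^I(y))\Big|^2dy .
\end{equation}
In particular, $U\le\Popt$.
\end{proposition}

\begin{proof}
Fix $i,j$ and apply Lemma \ref{lem:tiling} with $\gamma_k=\overline{(\alpha_i-\alpha_k)}(\alpha_j-\alpha_k)$. The first integral vanishes because $\gamma_i=0$. Expanding $\gamma\cdot s$ and using $|s|=T$, we find
\[
G_{ij}\,e^{-\gamma\cdot s}\prod_{k\notin I}\gamma_k=\overline{v_i^I(s)}\,v_j^I(s),\qquad s\in\Delta .
\]
We multiply \eqref{eq:tiling} by $\bar x_iG_{ij}x_j$ and sum over $i,j$. This expresses $x^*Gx$ as the right-hand side of \eqref{eq:gram}, with the sum extended to all nonempty $I$. Since $|v_j^{\{j\}}|^2=g_j/w_j$, Lemma \ref{lem:strata} shows that $I=\{j\}$ contributes $p_j|x_j|^2$. This proves \eqref{eq:gram}. The last claim follows from \eqref{eq:sdp} with $w=\pi$.
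\end{proof}

\subsection{The cases of equality}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Call $i$ \emph{active} if its cell for the weights $\pi$ has nonempty interior in $\Delta$. The active cells are convex polytopes which cover $\Delta$. Put $w_i:=\pi_i$ for active $i$ and $w_i:=\pi_i/2$ otherwise. This changes neither $g$ nor the active cells, and the other cells become empty. With $p$ as in Proposition \ref{prop:gram}, we still have $U=\sum_i\pi_ip_i$.

Suppose that $U=\Popt$. Then $G-\diag(p)$ is singular, for otherwise we could increase all the $p_i$ in \eqref{eq:sdp}. Let $x\ne0$ be in its kernel. The first three steps show that we are in the exceptional case.

\vspace{3mm}
\noindent\emph{Step 1.} Let $H$ be one of the hyperplanes $\{g_i=g_j\}$ or $\{s_i=0\}$ in the affine hull of $\Delta$. Both are transversal to $e_i-e_j$, the first one by \eqref{eq:transversal}. Hence the $s_k$ with $k\ne i,j$ are coordinates on $H$.

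Suppose that Lemma \ref{lem:strata} applies with $I=\{i,j\}$ at all points of a nonempty open subset $F$ of $H$. By \eqref{eq:gram} and continuity, $x_iv_i^I+x_jv_j^I=0$ on $F$. The ratio $v_i^I/v_j^I$ is a nonzero constant times $\exp(\bar z(\alpha_i-\alpha_j))$. Therefore:
\begin{equation}\label{eq:dichotomy}
x_i=0\iff x_j=0,\qquad\text{and both vanish if $z$ is not constant on $H$.}
\end{equation}

\vspace{3mm}
\noindent\emph{Step 2.} We show that $x_i\ne0$ for all active $i$. Let two active cells $R_i,R_j$ share a face of dimension $N-2$. The relative interior of this face lies in the interior of $\Delta$.

No third function $g_k$ equals $g_i$ on the whole face. If one did, $k$ would be active, and the three distinct affine functions $\log g_i,\log g_j,\log g_k$ would agree on a hyperplane. One of them would then lie strictly between the other two off this hyperplane, and could not be active. So case (b) of Lemma \ref{lem:strata} holds on an open part of the face, and \eqref{eq:dichotomy} applies.

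A generic segment joins any two active cells through such faces. Thus the $x_i$ with $i$ active are either all zero or all nonzero. In the first case $Gx=\diag(p)x=0$, which is impossible.

\vspace{3mm}
\noindent\emph{Step 3.} We claim that no cell $R_i$ contains a nonempty open subset of the face $\{s_i=0\}$. Otherwise, by \eqref{eq:transversal}, we could choose a point of this subset at which the coordinates $s_k$, $k\ne i$, are positive and the values $g_k$, $k\ne i$, are distinct. Let $g_j$ be the largest of these values. Case (c) of Lemma \ref{lem:strata} holds near this point of the face. As $N\ge3$, the function $z$ is not constant on the face. Then \eqref{eq:dichotomy} gives $x_i=0$, contrary to Step 2.

In particular no cell equals $\Delta$, so some two active cells $R_i,R_j$ share a face of dimension $N-2$. If the amplitudes were not collinear, $z$ would map the affine hull of $\Delta$ onto $\CC$. By \eqref{eq:logg}, it would map $\{g_i=g_j\}$ onto a line. Again \eqref{eq:dichotomy} would contradict Step 2.

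The amplitudes are therefore collinear. Since the cells depend on them only through their distances, we may take them real with $\alpha_1<\dots<\alpha_N$. By \eqref{eq:logg}, each active cell has the form $\{z/T\in J_i\}$, where the $J_i$ are nondegenerate closed intervals with union $[\alpha_1,\alpha_N]$. The function $z/T$ maps the relative interior of the face $\{s_i=0\}$ onto the interior of the convex hull of $\{\alpha_k:k\ne i\}$. By the claim, the interior of $J_i$ avoids this open interval.

It follows that only $1$ and $N$ are active, with $J_1\subset[\alpha_1,\alpha_2]$ and $J_N\subset[\alpha_{N-1},\alpha_N]$. Hence $N=3$, and the two intervals meet at $\alpha_2$. For the original weights $\pi$, this means that $g_1=g_3\ge g_2$ at $s=Te_2$. That is condition \eqref{eq:exception}.

\vspace{3mm}
\noindent\emph{Step 4.} Conversely, assume that we are in the exceptional case. A translation or rotation of the amplitudes conjugates $G$ by a diagonal unitary matrix. So we may take $(\alpha_1,\alpha_2,\alpha_3)=(-a,0,b)$.

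Consider the receiver which nulls $2$ until a photon is counted, say at time $t$. It then nulls $3$ for a time $(T-t)a/(a+b)$, and nulls $1$ for the remaining time $(T-t)b/(a+b)$. It identifies hypothesis $1$ with probability
\[
q_1=\int_0^Ta^2e^{-a^2t}\big(1-e^{-a(a+b)(T-t)}\big)dt=1-\frac{a+b}{b}e^{-Ta^2}+\frac ab\,e^{-Ta(a+b)} .
\]
The probability $q_3$ is obtained by exchanging $a$ and $b$, and $q_2=0$. A direct computation shows that $Gx=\diag(q)x$ for
\[
x:=\Big(\frac{e^{Ta^2/2}}a,\ -\frac{a+b}{ab},\ \frac{e^{Tb^2/2}}b\Big).
\]
Condition \eqref{eq:exception} says that $\kappa:=\pi_1/x_1^2=\pi_3/x_3^2\ge\pi_2/x_2^2$. Hence every $p'$ admissible in \eqref{eq:sdp} satisfies
\[
\sum_i\pi_ip'_i\le\kappa\sum_ix_i^2p_i'\le\kappa\,x^*Gx=\kappa\sum_ix_i^2q_i=\sum_i\pi_iq_i .
\]
So $\Popt\le\Plin$. The inequalities $\Plin\le U\le\Popt$ were proved above.
\end{proof}

\section{Failure Probability for Strong Signals}\label{sec:strong}

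In this section $N\ge3$, the amplitudes and the priors are fixed, and $T\to\infty$. For distinct $i,j,k$, the angle $\theta_{ikj}\in[0,\pi]$ is determined by
\[
2d_{ik}d_{jk}\cos\theta_{ikj}=d_{ik}^2+d_{jk}^2-d_{ij}^2 .
\]
If $d_{ij}=d$, it is the smallest angle of a possibly degenerate triangle, so $\theta_{ikj}\le\pi/3$.

\begin{theorem}\label{thm:strong}
Both $e^{Td^2/2}(1-\Plin)$ and $e^{Td^2/2}(1-U)$ converge to
\[
C:=\sum_{i<j:\ d_{ij}=d}2\sqrt{\pi_i\pi_j}\prod_{k\ne i,j}\sec\theta_{ikj}.
\]
\end{theorem}

\begin{proof}
For $i\ne j$ and $y=(y_k)_{k\ne i,j}$, put
\[
\ell_{ij}(y):=\frac1{2d_{ij}^2}\Big(\log\frac{\pi_j\rho_j}{\pi_i\rho_i}+\sum_{k\ne i,j}(d_{ij}^2+d_{ik}^2-d_{jk}^2)y_k\Big).
\]
If $s\in\Delta$ has coordinates $y$ outside $\{i,j\}$, then
\begin{equation}\label{eq:ratio}
\log(g_j/g_i)(s)=2d_{ij}^2\big(s_j-T/2+\ell_{ij}(y)\big).
\end{equation}
Fix $K>0$. Let $T$ be so large that $T/2-\ell_{ij}(y)>K$ for all $i\ne j$ and all $y\in[0,K]^{N-2}$. Under hypothesis $i$, and with $y=(\xi_k)_{k\ne i,j}$, consider the events
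\[
A_{ij}:=\big\{y\in[0,K]^{N-2},\ \xi_j>T/2-\ell_{ij}(y)\big\},\qquad j\ne i .
\]
They are disjoint. Integrating first in $\xi_j$, we get $\pi_i\PP_i[A_{ij}]=c_{ij}(K)\,e^{-Td_{ij}^2/2}$, where
\[
c_{ij}(K):=\sqrt{\pi_i\pi_j}\prod_{k\ne i,j}\int_0^Kd_{ik}d_{jk}\,e^{-v\,d_{ik}d_{jk}\cos\theta_{ikj}}\,dv .
\]
Consequently,
\begin{equation}\label{eq:limit}
\lim_{K\to\infty}\lim_{T\to\infty}e^{Td^2/2}\sum_{i\ne j}\pi_i\PP_i[A_{ij}]=C .
\end{equation}

\vspace{3mm}
\noindent\emph{Step 1.} On $A_{ij}$, either $s^i\notin\Delta$, or $g_j(s^i)>g_i(s^i)$ by \eqref{eq:ratio}. In both cases $s^i\notin R_i$. By \eqref{eq:Uprob} and \eqref{eq:limit}, $\liminf e^{Td^2/2}(1-U)\ge C$.

\vspace{3mm}
\noindent\emph{Step 2.} We construct a matching receiver. In a first phase it shares time among the survivors until only two of them, $i$ and $j$, remain. It has then observed $y=(\xi_k)_{k\ne i,j}$. It has nulled each survivor for a time $m:=\max_ky_k$, and has used a total time $t:=|y|+2m$. We define these variables by letting the phase run beyond $T$ if necessary, so that their law does not depend on $T$.

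If $m\le K$, the receiver nulls $j$ up to the cumulative time $T/2-\ell_{ij}(y)$, and nulls $i$ up to the cumulative time $T/2-\ell_{ji}(y)$. Both times exceed $m$, and their sum is $T-|y|$, so this is feasible. Under hypothesis $i$, the event that $m\le K$ and the receiver fails is $\bigcup_{j\ne i}A_{ij}$.

If $m>K$, the receiver continues to share time. Under hypothesis $i$, it fails when $t+2(\xi_j-m)>T$. Given the first phase, $2(\xi_j-m)$ is exponential with rate at least $d^2/2$. The probability that $m>K$ and the receiver fails is thus at most
\[
e^{-Td^2/2}\ \EE_i\big[e^{td^2/2};\ m>K\big].
\]
While $n\ge3$ indices survive, eliminations occur at rate at least $d^2(n-1)/n\ge2d^2/3$. Conditioning successively on the $N-2$ eliminations, we get $\EE_i[e^{td^2/2}]\le4^{N-2}$. So the expectation in the last display tends to zero as $K\to\infty$. By \eqref{eq:limit}, $\limsup e^{Td^2/2}(1-\Plin)\le C$.

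Since $1-U\le1-\Plin$ by Theorem \ref{thm:bound}, the two steps complete the proof.
\end{proof}

\begin{corollary}
(i) If $\{i,j\}$ is the only pair at distance $d$, then
\[
\lim_{T\to\infty}\frac{1-\Plin}{1-\Popt}=\prod_{k\ne i,j}\sec\theta_{ikj}.
\]
(ii) For every non-collinear constellation, the lower limit of this ratio exceeds $1$.

\noindent(iii) For $N$ symmetric phases, $1-\Plin\sim2\sec^{N-2}(\pi/N)\,e^{-T(1-\cos(2\pi/N))}$.
\end{corollary}

\begin{proof}
For large $T$, the numbers $p_i:=1-\sum_{j\ne i}\sqrt{\pi_j/\pi_i}\,|G_{ij}|$ are nonnegative. The matrix $G-\diag(p)$ is a sum of positive semidefinite $2\times2$ blocks. Hence
\[
1-\Popt\le\sum_{i<j}2\sqrt{\pi_i\pi_j}\,|G_{ij}| .
\]
In a non-collinear constellation, each closest pair has some $\theta_{ikj}>0$. This gives (ii). Next, every $p$ admissible in \eqref{eq:sdp} satisfies $(1-p_i)(1-p_j)\ge|G_{ij}|^2$. So $1-\Popt\ge2\sqrt{\pi_i\pi_j}\,|G_{ij}|$ for each pair, which gives (i). For (iii), the closest pairs are the $N$ sides of the regular polygon, and each side is seen under the angle $\pi/N$ from every other vertex.
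\end{proof}

\begin{remark}
The bound $U$ is also asymptotically exact for weak signals. As $T\to0$, we have $U\sim\max_i(\pi_i\rho_i)\,T^{N-1}/(N-1)!$. The same equivalent is obtained by fixing a maximizing index $i$ and eliminating the other indices one after another.
\end{remark}

\section*{Appendix: Reduction of Optical Networks to Linear Receivers}

Consider a protocol with finitely many rounds, acting on the signal $|\sqrt T\alpha_i\rangle$. In each round it may add modes in known coherent states, apply a passive linear network and displacements, and count the photons in one mode. All choices may depend on earlier counts and on independent randomness. Counting several modes amounts to several rounds. On--off detectors, losses and Poisson dark counts are special cases. This class contains the protocols allowed in \cite{vanenk}.

\vspace{3mm}
Given the past, the unmeasured modes are in a product of coherent states with amplitudes $\lambda_l\alpha_i+\beta_l$, where the coefficients $\lambda_l,\beta_l$ are known and do not depend on $i$. This holds initially, with $\sum_l|\lambda_l|^2=T$. Ancillas, networks and displacements preserve both this form and the sum. Counting mode $l$ gives a Poisson variable with mean $|\lambda_l\alpha_i+\beta_l|^2$. It leaves the other modes unchanged and lowers the sum by $|\lambda_l|^2$.

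\vspace{3mm}
If $\lambda_l\ne0$, a linear receiver reproduces this count by keeping $u=-\beta_l/\lambda_l$ for a time $|\lambda_l|^2$. If $\lambda_l=0$, the count does not depend on the hypothesis and can be drawn from the initial randomization. The total time used is at most $T$.

The resulting control takes finitely many values on each path, but it need not be uniformly bounded. We therefore stop and declare failure as soon as the protocol calls for $|u|>K$. Under every hypothesis, the probability of this event tends to zero as $K\to\infty$. Hence the matrix of the protocol belongs to $\mathcal M$. By truncation, the same is true of protocols with an unbounded but almost surely finite number of rounds.

\vspace{3mm}
Conversely, the receivers used in Sections \ref{sec:psk}--\ref{sec:strong} are limits of receivers with finitely many slots. Each slot is realized by a beam splitter, a displacement and an on--off detector. Our exact values and asymptotics therefore hold for this smaller class as well, as suprema over the number of slots.

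\end{document}
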